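\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\lm}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\dS}{\dot\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title[Fisher--Hartwig asymptotics for gap probabilities]
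{Fisher--Hartwig asymptotics for the gap probability of Gaussian stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that a Gaussian stationary sequence is positive at $N$ consecutive times, when its spectral density is piecewise smooth and bounded away from zero. In general the answer is not a pure exponential. Every jump of the density contributes a negative power of $N$, as it does for Toeplitz determinants. If $\theta$ is the exponential rate and $\pm\lm_j$ are the jump points, the correction is $N^{-\beta}$ with $\beta=\sum_j(\partial\theta/\partial\lm_j)^2$. This applies, for instance, to the sinc process sampled at any non-integer spacing larger than one.
\end{abstract}

\section{Introduction}

\subsection{Definitions}
Let $X=(X_n)_{n\in\Z}$ be a centered real Gaussian stationary sequence with spectral density $w$, normalized so that
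$$r(k)=\E X_0X_k=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ik\lm}w(\lm)\,d\lm .$$
The \emph{gap event} is $\mathcal G_N=\{X_0>0,\dots,X_{N-1}>0\}$, and the \emph{gap probability} is $H(N)=\Pro(\mathcal G_N)$.

Our standing assumption is
\begin{equation}\label{eq:hyp}
\inf w>0,\qquad r(k)=\sum_{j=1}^J a_j\frac{\sin\lm_jk}{\pi k}+O(k^{-3/2-\ep})\quad(k\to\infty),
\end{equation}
where $J\ge0$, $0<\lm_1<\dots<\lm_J<\pi$, $a_j\ne0$ and $0<\ep\le\frac12$. Thus
$$w=w_0+\sum_{j=1}^Ja_j1_{[-\lm_j,\lm_j]}$$
with $w_0$ H\"older continuous. Every piecewise $C^2$ density which is bounded away from zero satisfies \eqref{eq:hyp}. When $J\geq 1$ the covariance changes sign and is not absolutely summable.

By \cite{FF,FFM}, the limit $\theta=-\lim N^{-1}\log H(N)$ exists and is positive. We write $\partial\theta/\partial\lm_j$ for its derivative with respect to $\lm_j$, keeping $w_0$ and all the other parameters fixed.

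\subsection{Results}
\begin{thm}[asymptotics]\label{thm:main}
Assume \eqref{eq:hyp}. There exist $C,\nu>0$ and $\beta\ge0$ such that, as $N\to\infty$,
$$H(N)=(C+o(1))\,N^{-\beta}\exp\Big(-\theta N-\nu^2\sum_{k\ge1}\min(k,N)\,r(k)\Big).$$
The exponent $\beta$ is positive if and only if $J\ge1$.
\end{thm}

The new exponent is determined by the first-order one.

\begin{thm}[the exponent]\label{thm:beta}
Assume \eqref{eq:hyp}. The derivatives $\partial\theta/\partial\lm_j$ exist, and
$$\beta=\sum_{j=1}^J\Big(\frac{\partial\theta}{\partial\lm_j}\Big)^2 .$$
Moreover, there is an even H\"older continuous function $\eta\ge0$ such that
$$\frac{\partial\theta}{\partial\lm_j}=\frac1{2\pi}\log\frac{w(\lm_j-)+\eta(\lm_j)}{w(\lm_j+)+\eta(\lm_j)} .$$
The number $\nu$ and the function $\eta$ describe the conditioned sequence: for $\lm\notin\{\pm\lm_j\}$,
$$\frac1N\,\E\Big[\sum_{n=0}^{N-1}X_n\,\Big|\,\mathcal G_N\Big]\to\nu\, w(0),\qquad
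\frac1N\Var\Big[\sum_{n=0}^{N-1}X_ne^{in\lm}\,\Big|\,\mathcal G_N\Big]\to\frac{w(\lm)\eta(\lm)}{w(\lm)+\eta(\lm)} .$$
\end{thm}

\begin{cor}\label{cor:pure}
If the error term in \eqref{eq:hyp} is $O(k^{-2-\ep})$, then $H(N)\sim C'N^{-\beta}e^{-\theta N}$ for some $C'>0$. In this class, $H(N)$ is comparable to $e^{-\theta N}$ if and only if $w$ is continuous.
\end{cor}

Indeed, the sum in Theorem~\ref{thm:main} equals $\sum_{n\le N}\sum_{k\ge n}r(k)$. Summation by parts shows that it then has a finite limit.

For example, let $S$ be the sinc process, whose covariance is $\sin(\pi t)/(\pi t)$, and let $X_n=S(n\Delta)$ with $\Delta\ge1$. If $\Delta$ is an integer, then $H(N)=2^{-N}$. Otherwise $w$ is a step function with values $\lfloor\Delta\rfloor/\Delta$ and $\lceil\Delta\rceil/\Delta$, and we obtain
$$H(N)\sim C'N^{-\beta}e^{-\theta N},\qquad 0<\beta\le\frac1{4\pi^2}\log^2\frac{\lceil\Delta\rceil}{\lfloor\Delta\rfloor}.$$

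Spectral atoms away from the origin do not change $\theta$ \cite{FFM}. They do change the power of $N$, by an integer.

\begin{thm}[spectral lines]\label{thm:lines}
Assume \eqref{eq:hyp}. Let $\mu_1,\dots,\mu_m\in(0,\pi)\setminus\{\lm_j\}$ be distinct and let $\sigma_1,\dots,\sigma_m>0$. Let $H'(N)$ be the gap probability of the sequence with covariance $r(k)+\sum_i\sigma_i^2\cos\mu_ik$. Then
$$H'(N)\sim H(N)\prod_{i=1}^m\frac{2\,(w(\mu_i)+\eta(\mu_i))}{\sigma_i^2N}.$$
\end{thm}

\begin{rmk}
The sum in Theorem~\ref{thm:main} detects a cusp of $w$ at the origin. If $r(k)\sim ck^{-2}$, it contributes the factor $N^{-c\nu^2+o(1)}$. If $r(k)\sim ck^{-\gamma}$ with $\frac32<\gamma<2$, it contributes a stretched exponential.
\end{rmk}

\begin{rmk}\label{rmk:sinc}
We do not treat continuous time, or densities which vanish somewhere. In particular the sinc process on $\R$ is not covered. Its exponent $\theta_S$ is proportional to the bandwidth, so Theorem~\ref{thm:beta} suggests the conjecture
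$$\Pro\big(S>0\text{ on }[0,T]\big)=T^{-\theta_S^2/\pi^2+o(1)}e^{-\theta_ST}.$$
We prove only that $\beta\to\theta_S^2/\pi^2$ along a sequence of ever finer samplings of $S$, perturbed by ever smaller white noise (Section~\ref{sec:sinc}).
\end{rmk}

\subsection{Overview}
Section~\ref{sec:disc} reviews earlier work and presents the identities on which the argument rests. Section~\ref{sec:est} contains the a priori estimates. In Section~\ref{sec:cut} we study the effect of cutting an interval in two, and construct $\nu$ and $\eta$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:beta} and~\ref{thm:lines} in Section~\ref{sec:beta}.

\section{Discussion}\label{sec:disc}

\subsection{Background}
Slepian \cite{Slep} expected the gap probability to decay exponentially for a wide class of covariances. For non-negative covariances the exponent $\theta$ exists by subadditivity; see Dembo and Mukherjee \cite{DM}. Covariances which change sign were treated much later. Antezana, Buckley, Marzo and Olsen \cite{ABMO} obtained exponential bounds for the sinc process. Feldheim and Feldheim \cite{FF} extended these to all processes whose spectral density is bounded above and below near the origin, under a mild moment condition. Feldheim, Feldheim and Mukherjee \cite{FFM} then proved that $\theta$ exists whenever the spectral measure has a positive density at the origin, under a logarithmic moment condition. Densities which vanish or blow up at the origin are studied in \cite{FFN,FFMu}. Feng and Muirhead \cite{FM} describe the longest gaps between zeros.

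In the exponential regime these results determine $H(N)$ at best up to a factor $e^{o(N)}$. The finer asymptotics that we know of rely on a Markov structure (cf.\ \cite{AMZ}) or on integrability, as for the covariance $1/\cosh$ \cite{FTZ}. To our knowledge, the power correction caused by a jump of the density has not been observed before.

The model for Theorem~\ref{thm:main} is the theory of Toeplitz determinants. For an even function $f$ and an interval $\La\subset\Z$, let $T_\La(f)=(\hat f(m-n))_{m,n\in\La}$. We write $T_N(f)$ when $|\La|=N$. We use the following case of the Fisher--Hartwig formula.

\begin{thm}[Basor \cite{Basor}; see also \cite{DIK}]\label{thm:FH}
Let $f=\exp\big(P+\sum_j\gamma_j1_{[-\lm_j,\lm_j]}\big)$, where $P$ is a real cosine polynomial, $\gamma_j\in\R$ and $0<\lm_1<\dots<\lm_J<\pi$. Then, for some $c\in\R$,
$$\log\det T_N(f)=\frac N{2\pi}\int_{-\pi}^\pi\log f\,d\lm+\frac1{2\pi^2}\sum_j\gamma_j^2\,\log N+c+o(1).$$
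\end{thm}

We will show that, apart from exponential factors and the contribution of the mean, $H(N)$ behaves like $\det T_N(f)^{-1/2}$. Here $f$ is a symbol which agrees with $w+\eta$ on both sides of each jump.

Several of our tools are borrowed. Splitting off an independent part of the process is the basic device of \cite{FF}. Differentiating in the covariance is the method of \cite{Slep}; in the form used below it is the Polchinski equation, surveyed in \cite{BBD}. Representing cumulants by a linearized Langevin dynamics follows Helffer and Sj\"ostrand \cite{HS} and Naddaf and Spencer \cite{NS}. The passage from $\ell^2$ to nearby $\ell^p$ spaces is Meyers' argument \cite{Mey}, which is standard in stochastic homogenization.

\subsection{A Key Observation}
Multiplying $X$ by a constant, we assume from now on that $w\ge3$, and we put $u=w-1$. Then $X$ is the sum of a sequence with density $u$ and an independent standard white noise.

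Let $\Phi$ be the standard normal distribution function and let $V=-\log\Phi$. Then
\begin{equation}\label{eq:V}
V'<0,\qquad 0<V''<1,\qquad V'''\text{ and }V''''\text{ are bounded}.
\end{equation}
Indeed, $1-V''(x)$, $-V'''(x)$ and $-V''''(x)$ are the cumulants of orders $2,3,4$ of a normal variable with mean $x$ and variance $1$, conditioned to be positive.

Let $\Si$ be a positive definite matrix indexed by a finite set $\La$, and let $g$ be a centered Gaussian vector with covariance $\Si$. Define
$$G(h)=\log\E\exp\Big(-\sum_{n\in\La}V(g_n+h_n)\Big),\qquad h\in\R^\La .$$
Let $G_k(h)$ be the $k$-th derivative of $G$, viewed as a multilinear form, and let $G_k=G_k(0)$. Put
$$F=\nabla G(0),\qquad K=-\nabla^2G(0),\qquad R=K^{-1}-\Si-I .$$
We will see that $K$ is positive definite. We write $\ip xy=\sum x_ny_n$, and extend all forms complex-linearly. A matrix $M$ in the argument of a form fills two slots, so that $G_3[x,M]=\sum_{m,n}M_{mn}G_3[x,\mathbf e_m,\mathbf e_n]$, where $\mathbf e_n$ are the coordinate vectors.

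\begin{obs}\label{obs:key}
If $\Si=T_\La(u)$, then $G(h)=\log\Pro(X_n+h_n>0,\ n\in\La)$. Along any differentiable path of matrices $\Si$,
\begin{align}
\dot G(0)&=\tfrac12\ip F{\dS F}-\tfrac12\tr(\dS K),\label{eq:G}\\
\dot F&=-K\dS F+\tfrac12G_3[\cdot,\dS],\label{eq:F}\\
\dot K&=-K\dS K-G_3[\cdot,\cdot,\dS F]-\tfrac12G_4[\cdot,\cdot,\dS],\label{eq:K}\\
\dot R&=K^{-1}\big(G_3[\cdot,\cdot,\dS F]+\tfrac12G_4[\cdot,\cdot,\dS]\big)K^{-1}.\label{eq:R}
\end{align}
\end{obs}

\begin{proof}
For the first claim, integrate out the white noise. Next, $e^G$ solves the heat equation $\partial e^G=\frac12\sum\dS_{mn}\partial_m\partial_ne^G$. Equivalently,
$$\dot G=\tfrac12\ip{\nabla G}{\dS\nabla G}+\tfrac12\tr(\dS\nabla^2G).$$
Taking zero, one and two derivatives at $h=0$ gives \eqref{eq:G}--\eqref{eq:K}. Identity \eqref{eq:R} follows from \eqref{eq:K}.
\end{proof}

The point is that \eqref{eq:R} contains only third and fourth derivatives. We will bound these by $\ell^p$ norms with some $p>2$, and such norms are much smaller than the $\ell^2$ norm on vectors that are spread out. So $R$, acting on long waves, barely changes when the interval is cut in two.

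\section{Estimates for the derivatives}\label{sec:est}

\subsection{Tame matrices}
The index set $\La$ will be either an interval of $\Z$, with the weight $\omega_n=1+|n|$, or a discrete circle, with $\omega\equiv1$. Our matrices come in families, depending on $\La$ and on other parameters. All bounds, and the notation $\lesssim$, are uniform over the family.

For $0<\delta\le\frac18$, let $\tn M_\delta$ be the largest operator norm of $M$ with respect to the norms
$$x\mapsto\|\omega^\tau x\|_q,\qquad |1/q-1/2|\le\delta,\quad|\tau|\le\delta .$$
This collection of norms is closed under duality. By the Riesz--Thorin theorem with change of measure \cite{SW},
\begin{equation}\label{eq:interp}
\tn M_{t\delta}\le\|M\|_{2\to2}^{1-t}\,\tn M_\delta^t,\qquad 0<t<1 .
\end{equation}
We call a family \emph{tame} if $\tn M_\delta\lesssim1$ for some $\delta>0$. We call it \emph{elliptic} if its members are real and symmetric, with spectra in a fixed interval $[a,b]\subset(0,\infty)$. Sums and products of tame families are tame.

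\begin{obs}\label{obs:tame}
If an even function $f$ satisfies \eqref{eq:hyp} in place of $w$, then $T_\La(f)$ is tame and elliptic. The inverse of a tame elliptic family is tame.
\end{obs}

\begin{proof}
Convolution with $\sin(\lm k)/k$ is a combination of modulated discrete Hilbert transforms. These are bounded for the norm $\|\omega^\tau x\|_q$ when $-1/q<\tau<1-1/q$ \cite{HMW}. The remainder in \eqref{eq:hyp} is summable against $|k|^{1/8}$. This proves tameness, and ellipticity is clear.

For the second claim, $\|I-M/b\|_{2\to2}\le1-a/b$. By \eqref{eq:interp}, $\tn{I-M/b}_\delta\le1-a/2b$ for small $\delta$, so the Neumann series converges.
\end{proof}

From now on $\delta\in(0,\ep)$ is a small number, and
$$\frac1p=\frac12-\delta,\qquad\frac1{p'}=\frac12+\delta ,$$
so that $2<p<3$. We decrease $\delta$ finitely many times. Each estimate below, once established, holds for all smaller $\delta$, with a constant which may depend on $\delta$. We use two more matrix norms:
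$$\|M\|_*=\|M\|_{p\to p'},\qquad\|M\|_\cN=\inf\Big\{\int\|\vp\|_p\|\psi\|_p\,d\sigma:\ M=\int\vp\otimes\psi\,d\sigma\Big\}.$$

\subsection{Cumulants}
\begin{lem}\label{lem:cum}
Let $\Si$ be tame and elliptic, and put $A=\Si^{-1}$. Let $\mu$ be the probability measure with density proportional to $\exp\big(-\frac12\ip x{Ax}-\sum_nV(x_n)\big)$.
\begin{enumerate}[\rm(i)]
\item We have $F=A\,\E_\mu x=-\E_\mu V'(x)$ and $\Var_\mu(x_n)\le\Si_{nn}$. Moreover,
$$\frac{\diag(\E_\mu V''(x_n))}{1+\|\Si\|_{2\to2}}\le K\le(I+\Si)^{-1}.$$
\item $K$ is tame.
\item For $k=3,4$, and uniformly in $h$,
$$|G_k(h)[\vp_1,\dots,\vp_k]|\lesssim\prod_{i=1}^k\|\omega^{\tau_i}\vp_i\|_p ,$$
whenever $(\tau_i)$ is zero or a permutation of $(\delta,-\delta,0,\dots,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
A change of variables gives
$$G(h)-G(0)=\log\E_\mu e^{\ip{Ah}x}-\tfrac12\ip h{Ah}.$$
Hence $F=A\E_\mu x$ and $K=A-A\mathcal CA$, where $\mathcal C$ is the covariance matrix of $\mu$. Differentiating the definition of $G$ gives $F=-\E_\mu V'(x)$.

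Let $D=\diag(V''(x_n))$, so that $0\le D\le I$. The Cram\'er--Rao and Brascamp--Lieb \cite{BL} inequalities give $(A+I)^{-1}\le\mathcal C\le\E_\mu(A+D)^{-1}$. Also,
$$(A+D)^{-1}=\Si-\Si D^{1/2}(I+D^{1/2}\Si D^{1/2})^{-1}D^{1/2}\Si\le\Si-\frac{\Si D\Si}{1+\|\Si\|_{2\to2}}.$$
This proves (i).

Let $m(z)$ be the mean of $\mu$ tilted by $e^{\ip zx}$. Since $A$ is tame, it suffices to prove that $\nabla m$ is tame, and that the forms $\ip{\vp_k}{\nabla^{k-1}m(z)[\vp_1,\dots,\vp_{k-1}]}$ obey the bound in (iii). Consider the Langevin dynamics
$$dx=(z-Ax-V'(x))\,dt+\sqrt2\,dB,\qquad x(0)=0 .$$
By strong convexity, $\E x(t)\to m(z)$ as $t\to\infty$. We will bound the derivatives of $x(t)$ in $z$, uniformly in $z$, $t$ and the path of $B$. Such bounds pass to the finite differences of $m$, and hence to its derivatives.

Let $U(t,s)$ be the propagator of the linear equation $\dot y=-(A+\diag V''(x(t)))y$. For some $a,L,\delta_0>0$ we have
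$$\|U(t,s)\|_{2\to2}\le e^{-a(t-s)},\qquad \tn{U(t,s)}_{\delta_0}\le e^{L(t-s)}.$$
By \eqref{eq:interp}, $\tn{U(t,s)}_\delta\le e^{-a(t-s)/2}$ for small $\delta$. The same holds for the transpose.

Denote by $y_i$, $y_{ij}$ and $y_{123}$ the derivatives of $x(t)$ in the directions $\vp_1,\vp_2,\vp_3$. With products taken entrywise,
\begin{gather*}
y_i(t)=\int_0^tU(t,s)\vp_i\,ds,\qquad y_{ij}(t)=-\int_0^tU(t,s)\big(V'''y_iy_j\big)\,ds,\\
y_{123}(t)=-\int_0^tU(t,s)\big(V''''y_1y_2y_3+V'''(y_{12}y_3+y_{13}y_2+y_{23}y_1)\big)\,ds .
\end{gather*}
The first formula proves (ii), and gives $\|\omega^{\tau_i}y_i\|_p\lesssim\|\omega^{\tau_i}\vp_i\|_p$. Recall that the $\ell^3$ and $\ell^4$ norms are dominated by the $\ell^p$ norm. The second formula therefore gives
$$\|\omega^{\tau_i+\tau_j}y_{ij}\|_2\lesssim\|\omega^{\tau_i}\vp_i\|_p\|\omega^{\tau_j}\vp_j\|_p .$$
Now pair $y_{12}$ with $\vp_3$, or $y_{123}$ with $\vp_4$, and move $U(t,s)$ onto the test vector. H\"older's inequality with exponents $(3,3,3)$, $(4,4,4,4)$ and $(2,4,4)$ yields (iii). The weights cancel because $\sum\tau_i=0$.
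\end{proof}

\section{Cutting the interval}\label{sec:cut}

\subsection{The effect of one cut}
Let $M$ be a symmetric matrix on an interval of $\Z$. A \emph{cut} at $c$ with \emph{strength} $s\in[0,1]$ multiplies $M_{mn}$ and $M_{nm}$ by $s$ whenever $m<c\le n$. The result is
$$\tfrac{1+s}2M+\tfrac{1-s}2\,\mathcal E M\mathcal E,$$
where $\mathcal E$ is diagonal, equal to $-1$ to the left of $c$ and to $1$ elsewhere. So cuts preserve tameness and ellipticity. Strength $1$ changes nothing. When a covariance matrix is cut with strength $0$, the function $G$ splits into a sum, and $F$, $K$ and $R$ split into direct sums.

\begin{obs}\label{obs:hankel}
The Hankel matrix $(r(m+n+1))_{m,n\ge0}$ is the sum of a trace class matrix and a finite linear combination of the matrices
$$\int_0^1b_{t,\lm}\otimes b_{t,\lm}\,dt,\qquad\text{where } b_{t,\lm}(n)=(te^{i\lm})^n,\quad\lm\in\{\pm\lm_j\}.$$
In particular it has a representation $\int\vp\otimes\psi\,d\sigma$ with $\int\|\vp\|_p\|\psi\|_p\,d\sigma<\infty$.
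\end{obs}

\begin{proof}
For the terms $\sin(\lm_jk)/k$, use $1/k=\int_0^1t^{k-1}dt$. Note that $\|b_{t,\lm}\|_p^2\lesssim(1-t)^{-2/p}$ is integrable, since $p>2$.

Split the remainder into the pieces $2^l\le m+n+1<2^{l+1}$. Such a piece has rank $O(2^l)$ and Hilbert--Schmidt norm $O(2^{-l(1/2+\ep)})$. Its trace norm is thus $O(2^{-l\ep})$, which is summable.
\end{proof}

Let $\Si$ be obtained from $T_\La(u)$ by several cuts, and differentiate in the strength of the cut at $c$. For $m<c\le n$ we get
$$\dS_{mn}=\dS_{nm}=r(n-m)\,d_-(m)\,d_+(n),$$
where $d_\pm$ take values in $[0,1]$ and are non-increasing away from $c$. All other entries vanish. Observation~\ref{obs:hankel} bounds $\|\dS\|_\cN$. By \eqref{eq:hyp}, $|\sum_{k=n}^{n'}r(k)|\lesssim n^{-1/2-\ep}$ for $1\le n\le n'$. Writing $\one$ for the all-ones vector, summation by parts gives
\begin{equation}\label{eq:row}
|(\dS\one)_n|\lesssim(1+|n-c|)^{-1/2-\ep}.
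\end{equation}
Since $\delta<\ep$, we conclude that
\begin{equation}\label{eq:dS}
\|\dS\|_\cN+\|\dS\one\|_{p'}\lesssim1 .
\end{equation}

\begin{lem}\label{lem:flow}
Let $(\Si_s)_{0\le s\le1}$ be an affine path of tame elliptic matrices which satisfies \eqref{eq:dS}, and let $|\nu|\lesssim1$. Suppose that
\begin{equation}\label{eq:mean}
\|\Si_s\one\|_\infty+\|F_s-\nu\one\|_{p'}\lesssim1
\end{equation}
holds for $s=1$. Then \eqref{eq:mean} holds for all $s$, the matrices $K_s$ are elliptic, and $\|R_s-R_1\|_*\lesssim1$.
\end{lem}

\begin{proof}
The bound on $\Si_s\one=\Si_1\one-(1-s)\dS\one$ is immediate. Put $y=F_s-\nu\one$. The matrices $K_s$ and $\dS=\Si_1-\Si_0$ are tame. By \eqref{eq:F} and Lemma~\ref{lem:cum}(iii),
$$\|\dot y\|_{p'}\lesssim\|\dS\one\|_{p'}+\|y\|_{p'}+\|\dS\|_\cN\lesssim1+\|y\|_{p'} .$$
Gr\"onwall's inequality gives \eqref{eq:mean}.

It follows that $\E_\mu x=\nu\Si_s\one+\Si_sy$ has bounded entries. The variances of the $x_n$ are bounded too, so $\E_\mu V''(x_n)\gtrsim1$. By Lemma~\ref{lem:cum}(i), $K_s$ is elliptic, and hence $K_s^{-1}$ is tame.

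Finally, $\|\dS F_s\|_p\le\|\dS F_s\|_{p'}\lesssim1$. Therefore \eqref{eq:R} and Lemma~\ref{lem:cum}(iii) give $\|\dot R_s\|_*\lesssim1$.
\end{proof}

\subsection{Construction of $\nu$ and $\eta$}
\begin{prop}\label{prop:eta}
There exist $\nu>0$ and an even H\"older continuous function $\eta\ge0$ with the following property. If $\Si$ is obtained from $T_\La(u)$ by at most three cuts, then $K$ is elliptic and
\begin{equation}\label{eq:eta}
\|F-\nu\one\|_{p'}\lesssim1,\qquad\|R-T_\La(\eta)\|_*\lesssim1 .
\end{equation}
The constants, the exponent $\delta$ and the H\"older norm of $\eta$ depend only on $\ep$ and on bounds for $\inf u$, $\sup u$, $\sum|a_j|$, $1/\lm_1$ and the implicit constant in \eqref{eq:hyp}.
\end{prop}

\begin{proof}
\emph{Step 1: the circle.} For even $L$, let $\Si^L$ be the circulant matrix on $\Z/L\Z$ with kernel $\hat u(k)(1-2|k|/L)$, $|k|\le L/2$. Its eigenvalues are values of a Fej\'er mean of $u$, so it is elliptic.

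Multiplying the entries of a matrix by $(1-2|m-n|/L)_+$ amounts to averaging its conjugates by the diagonal matrices $\diag(e^{in\lm})$. This does not increase the $\ell^q$ operator norms or the norm $\|\cdot\|_\cN$. Since $\Si^L$ is a sum of three finite sections of the tapered Toeplitz matrix, it is tame.

By rotation invariance, $F=\nu_L\one$ and $\E_\mu x_0=m_L=c_L\nu_L$, where $c_L\in[\inf u,\sup u]$ is the eigenvalue of $\Si^L$ on $\one$. Since $V'$ is increasing and Lipschitz,
$$c_L\nu_L^2=-m_L\E_\mu V'(x_0)\le-m_L\E_\mu V'(x_0-m_L)\lesssim|m_L| .$$
Thus $\nu_L$ and $m_L$ are bounded, and then $\nu_L=-\E_\mu V'(x_0)\gtrsim1$. By Lemma~\ref{lem:cum}(i), the corresponding matrix $R^L$ is a symmetric circulant with $0\le R^L\lesssim I$.

Pass to a subsequence along which $\nu_L\to\nu>0$ and every entry $R^L_{0k}$ converges. The limits of these entries are the Fourier coefficients of a bounded even function $\eta\ge0$.

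\emph{Step 2: intervals.} Fix $\La=[0,N)$ and let $L>2N$. Multiply by $s\in[0,1]$ all the entries of $\Si^L$ which join $\La$ to its complement. As for a cut, this preserves tameness and ellipticity.

The block of $\dS$ which joins $\La$ to its complement is a sum of two finite sections of the tapered Hankel matrix, one for each end of $\La$. The taper is monotone, so summation by parts applies as before, and \eqref{eq:dS} holds uniformly in $L$ and $N$.

Apply Lemma~\ref{lem:flow} with the number $\nu_L$. At $s=0$ the system splits, and the block of $\Si^L$ on $\La$ converges to $T_\La(u)$ as $L\to\infty$. Restricting the conclusions of the lemma to $\La$ and letting $L\to\infty$, we obtain \eqref{eq:eta} for $\Si=T_\La(u)$. Also $\|T_\La(u)\one\|_\infty\lesssim1$. Up to three further applications of Lemma~\ref{lem:flow} give the result for cut matrices.

\emph{Step 3: regularity.} Cut $[-N,N)$ at $0$ with strength $0$. Then $R$ is block diagonal. By \eqref{eq:eta}, the off-diagonal block $(\hat\eta(m+n+1))_{0\le m,n<N}$ of $T_\La(\eta)$ has bounded $*$-norm. Test it on the vector $(z^n)$ with $|z|<1$, and let $N\to\infty$:
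$$\Big|\sum_{k\ge1}k\hat\eta(k)z^{k-1}\Big|\lesssim(1-|z|)^{-2/p}=(1-|z|)^{2\delta-1}.$$
By the Hardy--Littlewood theorem \cite[Theorem 5.1]{Dur}, the function $\sum_{k\ge1}\hat\eta(k)z^k$ is H\"older continuous with exponent $2\delta$ in the closed disc. Hence so is $\eta$.
\end{proof}

\subsection{Distant endpoints}
\begin{lem}\label{lem:conv}
Fix $s\in[0,1]$. Let $\Si$ be $T_{[-M,N)}(u)$, cut at $0$ with strength $s$. Every entry of $F$ and of $K$ converges as $\min(M,N)\to\infty$.
\end{lem}

\begin{proof}
Consider any larger interval, with the same cut at $0$ and two additional cuts at $-M$ and $N$. When the additional cuts have strength $0$, we recover on $[-M,N)$ the original system. When they have strength $1$, we get the system on the larger interval. By the Cauchy criterion, it suffices to show the following. If the strength of a cut at $c$ is varied, then $\dot F_m$ and $\dot K_{mn}$ tend to $0$ as $|c|\to\infty$, for fixed $m,n$, uniformly in all the other parameters.

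Write $\dS=\int\vp\otimes\psi\,d\sigma$ using Observation~\ref{obs:hankel}. Here $\vp$ and $\psi$ are dominated entrywise by fixed vectors translated to $c$. By dominated convergence,
$$\kappa:=\int\big(\|\omega^{-\delta}\vp\|_p\|\psi\|_p+\|\vp\|_p\|\omega^{-\delta}\psi\|_p\big)\,d\sigma\to0 .$$
By \eqref{eq:row} and \eqref{eq:eta},
$$\|\omega^{-\delta}\dS F\|_p\le\nu\|\omega^{-\delta}\dS\one\|_p+\kappa\|F-\nu\one\|_{p'}\to0 .$$
Since $K$ is tame, $\|\omega^\delta K\mathbf e_m\|_{p'}$ is bounded for fixed $m$. Now apply Lemma~\ref{lem:cum}(iii), with the weight $\omega^\delta$ on $\mathbf e_m$. It follows that every term of \eqref{eq:F} and \eqref{eq:K} contributes $O(\kappa+\|\omega^{-\delta}\dS F\|_p)$ to $\dot F_m$ and $\dot K_{mn}$.
\end{proof}

\section{Asymptotics: proof of Theorem~\ref{thm:main}}\label{sec:main}

Put
\begin{equation}\label{eq:gamma}
\gamma_j=\log\frac{w(\lm_j-)+\eta(\lm_j)}{w(\lm_j+)+\eta(\lm_j)},\qquad\beta=\frac1{4\pi^2}\sum_{j=1}^J\gamma_j^2 .
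\end{equation}
Each $\gamma_j$ is non-zero, because $a_j\neq0$. By interpolation, choose a real cosine polynomial $P$ such that
$$f=\exp\Big(P+\sum_j\gamma_j1_{[-\lm_j,\lm_j]}\Big)$$
has the same one-sided limits as $w+\eta$ at every $\lm_j$. Then $f$ is piecewise smooth and has the same jumps as $w$. Consequently:
\begin{itemize}
\item the Fourier coefficients of $f-w$ are $O(k^{-3/2-\ep})$, and $f$ satisfies \eqref{eq:hyp};
\item the function $q=f-w-\eta$ is H\"older continuous, with some exponent $\alpha\in(0,1)$, and vanishes at the points $\pm\lm_j$.
\end{itemize}
Define
$$Q(N)=\log H(N)+\tfrac12\log\det T_N(f)-\tfrac12\nu^2\ip\one{T_N(u)\one}.$$

\begin{prop}\label{prop:add}
The quantity $Q(M+N)-Q(M)-Q(N)$ is bounded, and has a limit as $\min(M,N)\to\infty$.
\end{prop}

We first deduce the theorem. Call the limit $c_0$. By boundedness and Fekete's lemma, $a=\lim Q(N)/N$ exists. Telescoping gives
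$$aN-Q(N)=\sum_{l\ge0}2^{-l-1}\big(Q(2^{l+1}N)-2Q(2^lN)\big)\longrightarrow c_0 .$$
Next,
$$\ip\one{T_N(u)\one}=Nu(0)-2\sum_{k\ge1}\min(k,N)r(k),$$
and the last sum is $o(N)$. Combining these two facts with Theorem~\ref{thm:FH}, we get
$$\log H(N)=-\theta N-\beta\log N-\nu^2\sum_{k\ge1}\min(k,N)r(k)+\text{const}+o(1).$$
This is Theorem~\ref{thm:main}.

\medskip
It remains to prove the proposition. Let $\La=[-M,N)$. Let $\Si$ and $W$ be the matrices $T_\La(u)$ and $T_\La(f)$, both cut at $0$ with strength $s$. Then $W$ and $W^{-1}$ are tame and elliptic.

Let $\mathsf S$ be the cyclic shift on $\La$, given by $(\mathsf Sx)_n=x_{n+1}$. The quantity
$$D_\lm(x)=\|(\mathsf S-e^{i\lm})x\|_2+\|x\|_p$$
is small compared with $\|x\|_2$ when $x$ is a long wave of frequency $\lm$. The next lemma says that $K$ and $W^{-1}$ nearly agree on such waves, if $\lm$ is a jump point.

\begin{lem}\label{lem:wave}
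For $\lm\in\{\pm\lm_j\}$ and all vectors $\vp,\psi$,
$$|\ip\psi{(K-W^{-1})\vp}|\lesssim\|\psi\|_p\|\vp\|_p+\|\psi\|_2\|\vp\|_2^{1-\alpha}D_\lm(\vp)^\alpha .$$
\end{lem}

\begin{proof}
We have $K-W^{-1}=K(W-K^{-1})W^{-1}$ and
$$W-K^{-1}=T_\La(q)+E,\qquad E=T_\La(\eta)-R-(1-s)(\dot W-\dS).$$
The non-zero blocks of $\dot W-\dS$ are Hankel matrices with entries $O((m+n+1)^{-3/2-\ep})$. These entries have a bounded $\ell^{p'}$ norm, which dominates the $*$-norm. Together with \eqref{eq:eta} this gives $\|E\|_*\lesssim1$. As $K$ and $W^{-1}$ are tame, the contribution of $E$ is $O(\|\psi\|_p\|\vp\|_p)$.

Next, $|q(\xi)|\lesssim|e^{i\xi}-e^{i\lm}|^\alpha$. Extend a vector $x$ by zero outside $\La$. The identity of Parseval and H\"older's inequality give
$$\|T_\La(q)x\|_2\lesssim\|x\|_2^{1-\alpha}\Big(\sum_{n\in\Z}|x_{n+1}-e^{i\lm}x_n|^2\Big)^{\alpha/2}\lesssim\|x\|_2^{1-\alpha}D_\lm(x)^\alpha .$$
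We apply this to $x=W^{-1}\vp$, so it remains to show that $D_\lm(W^{-1}\vp)\lesssim D_\lm(\vp)$.

The matrix $\mathsf SW\mathsf S^{-1}-W$ vanishes outside the rows and columns indexed by $-1$ and $N-1$. Its rows and columns have bounded $\ell^{p'}$ norms, because $W$ is tame. Hence $\|W\mathsf S-\mathsf SW\|_{p\to2}\lesssim1$. The claim now follows from the identity
\[(\mathsf S-e^{i\lm})W^{-1}\vp=W^{-1}(\mathsf S-e^{i\lm})\vp+W^{-1}(W\mathsf S-\mathsf SW)W^{-1}\vp .\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:add}]
Put $y=F-\nu\one$. By \eqref{eq:G} and the identity $\partial_s\log\det W=\tr(\dot WW^{-1})$, twice the quantity in the proposition equals
$$\int_0^1\Big(2\nu\ip{\dS\one}y+\ip y{\dS y}+\tr\big((\dot W-\dS)W^{-1}\big)-\tr\big(\dS(K-W^{-1})\big)\Big)\,ds .$$
We show that each of the four terms is bounded uniformly in $M,N,s$, and converges for fixed $s$. Dominated convergence in $s$ then completes the proof.

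Extend all vectors and matrices by zero outside $\La$. By \eqref{eq:eta} and Lemma~\ref{lem:conv}, $y$ is bounded and weakly convergent in $\ell^{p'}(\Z)$, and $K$ is bounded and weakly convergent as an operator on $\ell^2(\Z)$. The same is true of $W^{-1}$, since the matrices $W$ are finite sections of one bounded and strictly positive operator.

\emph{First term.} By \eqref{eq:row} and dominated convergence, $\dS\one$ is bounded and converges in the norm of $\ell^p(\Z)$.

\emph{Second term.} By Observation~\ref{obs:hankel}, it equals $2\int\ip y\vp\ip y\psi\,d\sigma$, where the vectors $\vp,\psi$ and the measure $\sigma$ do not depend on $M,N,s$. The integrand converges, and is $O(\|\vp\|_p\|\psi\|_p)$.

\emph{Third term.} By the proof of Observation~\ref{obs:hankel}, $\dot W-\dS$ is a finite section of a fixed trace class operator. So this term is bounded and converges.

\emph{Fourth term.} The trace class part of $\dS$ is handled in the same way. What remains is a finite combination of integrals
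$$\int_0^1\ip{\psi_t}{(K-W^{-1})\vp_t}\,dt .$$
Here $\vp_t$ is the vector $b_{t,\lm}$ with $\lm\in\{\pm\lm_j\}$, placed on $[0,\infty)$, and $\psi_t$ is its reflection onto $(-\infty,-1]$. Both are restricted to $\La$. The integrand converges for each $t<1$. Both vectors have $\ell^2$ norm $O((1-t)^{-1/2})$ and $\ell^p$ norm $O((1-t)^{-1/p})$. Moreover $\|(\mathsf S-e^{i\lm})\vp_t\|_2\lesssim1$, so $D_\lm(\vp_t)\lesssim(1-t)^{-1/p}$. By Lemma~\ref{lem:wave}, the integrand is
$$O\big((1-t)^{-1+2\delta}+(1-t)^{-1+\alpha\delta}\big).$$
This bound is integrable, and does not depend on $M,N,s$.
\end{proof}

\section{The exponent: proof of Theorems~\ref{thm:beta} and~\ref{thm:lines}}\label{sec:beta}

In this section $\La=[0,N)$, there are no cuts, and $e_\lm=(e^{in\lm})_{n\in\La}$. If $\chi$ is even, bounded and continuous at $\lm$, then $\|T_N(\chi)e_\lm-\chi(\lm)e_\lm\|_2=o(\sqrt N)$, by Fej\'er's theorem applied to $|\chi-\chi(\lm)|^2$. By \eqref{eq:eta},
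$$\|(K^{-1}-T_N(w+\eta))e_\lm\|_2\lesssim N^{1/p}.$$
Since $K$ is bounded, we obtain
\begin{equation}\label{eq:eig}
\Big\|Ke_\lm-\frac{e_\lm}{w(\lm)+\eta(\lm)}\Big\|_2=o(\sqrt N),\qquad\lm\notin\{\pm\lm_j\}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:beta}}
Put $T=T_N(w)$. By Observation~\ref{obs:key} and a Gaussian change of variables,
$$G(h)-G(0)=\log\E\big[e^{\ip{T^{-1}h}X}\,\big|\,\mathcal G_N\big]-\tfrac12\ip h{T^{-1}h}.$$
So, given $\mathcal G_N$, the vector $(X_n)_{n\in\La}$ has mean $TF$ and covariance $T-TKT$. The two limits stated in the theorem now follow from \eqref{eq:eta} and \eqref{eq:eig}.

In view of \eqref{eq:gamma}, it remains to prove that $\partial\theta/\partial\lm_j=\gamma_j/2\pi$. For small real $t$ and $s\in[0,1]$, put
$$d_t=a_j\big(1_{[-\lm_j-t,\lm_j+t]}-1_{[-\lm_j,\lm_j]}\big),\qquad w_{s,t}=w+sd_t .$$
These densities are at least $2$, and Proposition~\ref{prop:eta} applies to them with uniform constants. Let $\eta_{s,t}$ be the resulting functions.

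We claim that $\eta_{s,t}\to\eta$ as $t\to0$, uniformly in $s$ and $\lm$. By \eqref{eq:eta} and the uniform H\"older bound,
$$\eta_{s,t}(\lm)=N^{-1}\ip{\bar e_\lm}{Re_\lm}+O(N^{-2\delta})$$
uniformly, where $R$ corresponds to $w_{s,t}$. For fixed $N$, the matrix $R$ is a continuous function of $T_N(w_{s,t})$. Letting first $t\to0$ and then $N\to\infty$ proves the claim.

Now apply \eqref{eq:G} along the path $s\mapsto w_{s,t}$, for which $\dS=T_N(d_t)$. Since $d_t$ vanishes near the origin, $\|\dS\one\|_2=o(\sqrt N)$. By \eqref{eq:eta}, $\ip F{\dS F}=o(N)$. Also,
$$\tr(\dS K)=\frac1{2\pi}\int_{-\pi}^\pi d_t(\lm)\ip{\bar e_\lm}{Ke_\lm}\,d\lm .$$
Divide by $N$, and use \eqref{eq:eig} and bounded convergence:
$$\theta(w+d_t)-\theta(w)=\frac1{4\pi}\int_0^1\int_{-\pi}^\pi\frac{d_t(\lm)}{w_{s,t}(\lm)+\eta_{s,t}(\lm)}\,d\lm\,ds .$$
For $t>0$, the function $d_t$ equals $a_j=w(\lm_j-)-w(\lm_j+)$ on two intervals of length $t$, and vanishes elsewhere. By the claim, the right-hand side is
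$$\frac t{2\pi}\int_0^1\frac{a_j\,ds}{w(\lm_j+)+sa_j+\eta(\lm_j)}+o(t)=\frac{\gamma_j}{2\pi}\,t+o(t).$$
For $t<0$, replace $t$, $a_j$ and $w(\lm_j+)$ on the left by $|t|$, $-a_j$ and $w(\lm_j-)$. The result is the same. \qed

\subsection{Proof of Theorem~\ref{thm:lines}}
For $x=(x_i,x_i')_{i\le m}\in\R^{2m}$, put
$$h_x(n)=N^{-1/2}\sum_i(x_i\cos\mu_in+x_i'\sin\mu_in).$$
The new sequence has the law of $X+h_x$, where $x_i,x_i'$ are independent centered Gaussian variables of variance $\sigma_i^2N$, independent of $X$. Hence
$$\frac{H'(N)}{H(N)}=\int_{\R^{2m}}e^{G(h_x)-G(0)}\prod_i\frac{e^{-(x_i^2+x_i'^2)/(2\sigma_i^2N)}}{2\pi\sigma_i^2N}\,dx .$$
For fixed $x$ we have $\|h_x\|_p\to0$ and $\ip\one{h_x}\to0$. So $\ip F{h_x}\to0$, by \eqref{eq:eta}. By Lemma~\ref{lem:cum}(iii), the remainder in the second order Taylor expansion of $G$ tends to $0$. Therefore \eqref{eq:eig} gives
$$G(h_x)-G(0)\to-\sum_i\frac{x_i^2+x_i'^2}{4\,(w(\mu_i)+\eta(\mu_i))} .$$
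The functions on the left are concave. So they converge locally uniformly, and for large $N$ they are bounded by $C-c|x|$ with some $c>0$. Dominated convergence completes the proof. \qed

\subsection{Proof of the last claim in Remark~\ref{rmk:sinc}}\label{sec:sinc}
Let $\theta(\lm,\sigma)$ and $\beta(\lm,\sigma)$ be the exponents of the density $\sigma^2+1_{[-\lm,\lm]}$. For $\sigma=0$ the corresponding sequence is a multiple of $S(n\lm/\pi)$.

We use two results of \cite{FFM}. By Theorem~5 there, for a compactly supported spectral measure with positive density at the origin, the exponent per unit time converges under dense sampling. Thus $\theta(\lm,0)=(\theta_S+o(1))\lm/\pi$ as $\lm\to0$. By Theorem~4 there, the exponent is continuous when the spectral measure converges in total variation and the densities near the origin converge uniformly to a positive constant. Thus $\theta(\lm,\sigma)\to\theta(\lm,0)$ as $\sigma\to0$.

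Let $\lm\to0$, and choose $\sigma=\sigma(\lm)\in(0,\lm)$ so small that
$$\theta(2\lm,\sigma)-\theta(\lm,\sigma)=(\theta_S+o(1))\lm/\pi .$$
By Theorem~\ref{thm:beta} and the mean value theorem, there are $\lm'\in(\lm,2\lm)$ for which $\beta(\lm',\sigma)\to\theta_S^2/\pi^2$. \qed

\end{document}
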